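\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{criterion}{Proposition}

\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\XX}{\mathfrak X^1(M)}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Gluing orbit property and uniform hyperbolicity]
{The gluing orbit property, singular values and a direct proof of uniform hyperbolicity for flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bomfim and Varandas proved that a vector field having the gluing orbit property $C^1$-robustly generates a robustly transitive Anosov flow. Their proof relies on deep hyperbolicity theorems for star flows. We give a short proof from the classical results of Kupka--Smale, Franks and Pugh. The idea is to glue an orbit segment to itself many times and to read its singular values from the eigenvalues of a closed orbit. The $C^1$-generic version of the theorem follows at the same time.
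\end{abstract}

\maketitle

\section{Introduction}

Since the work of Bowen \cite{Bo}, the possibility of joining prescribed pieces of orbits into a single orbit has been one of the most useful consequences of hyperbolicity. When it survives all $C^1$-small perturbations, it also forces hyperbolicity. Sakai, Sumi and Yamamoto \cite{SSY} showed this for diffeomorphisms with the specification property, and Arbieto, Senos and Sodero \cite{AST} treated flows. Bomfim and Varandas \cite{BV} then introduced the weaker gluing orbit property, in which the transition times are bounded but cannot be prescribed. Their main result on hyperbolicity, \cite[Theorem~A]{BV}, says that flows with the $C^1$-robust gluing orbit property are Anosov. This is the theorem reproved here. Their results on large deviations and on suspensions are independent of it and will not be discussed.

The proofs in \cite{AST,BV} have two parts. The elementary part shows that the closed orbits of all nearby flows are hyperbolic and have the same index. The difficult part passes from closed orbits to the whole manifold, and is delegated to the theory of star flows. In \cite{BV} it consists of citing Zhu, Gan and Wen \cite{ZGW} and Gan and Wen \cite{GW}. That theory is built on the estimates of Liao and Ma\~n\'e for families of periodic orbits and on the ergodic closing lemma \cite{Ma,We}.

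We replace the difficult part by a second use of the gluing orbit property. Given any orbit segment, a nearby flow has a closed orbit made of copies of that segment, with gaps of bounded average length. A further perturbation turns the singular values of the segment into eigenvalues of the closed orbit. Since the Lyapunov exponents of closed orbits stay away from zero, the singular values of every segment are exponentially far from $1$, and this is uniform hyperbolicity. No invariant measure, dominated splitting or connecting lemma enters the argument.

The statements and the three quoted tools are in Section~\ref{s.statements}, and Section~\ref{s.comments} records the origin of the ideas. Section~\ref{s.critical} contains the elementary part and Section~\ref{s.main} the new one. The Appendix proves the criterion for hyperbolicity used at the end.

\section{Preliminaries and statement of the main results}\label{s.statements}

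\subsection{Preliminaries}

Throughout, $M$ is a closed Riemannian manifold of dimension $d+1\ge1$, and $\XX$ is the space of $C^1$ vector fields with the $C^1$ topology. The flow of $X$ is written $(X_t)_t$. The results do not depend on the metric, so we take it to be induced by an embedding of $M$ in a Euclidean space.

\subsubsection{Hyperbolicity and the linear Poincar\'e flow}

A nonsingular field $X$ is \emph{Anosov} if there is a continuous invariant splitting $TM=E^s\oplus\R X\oplus E^u$ such that $\|DX_t|_{E^s}\|$ and $\|DX_{-t}|_{E^u}\|$ decay exponentially as $t\to+\infty$, uniformly on $M$.

For nonsingular $X$ put $\cN^X_x=X(x)^\perp\subset T_xM$. The \emph{linear Poincar\'e flow}
$\psi^X_t(x)\colon \cN^X_x\to\cN^X_{X_t(x)}$
is $DX_t(x)$ followed by orthogonal projection. There is $\Lambda>0$ such that $\|\psi^Y_t\|\le e^{\Lambda|t|}$ for all $Y$ near $X$. The periods of the closed orbits of these fields are bounded away from zero. Multiplying $X$ by a positive constant does not affect our theorems, so we always assume that these periods exceed $1$. Period means minimal period.

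For an isomorphism $G$ between $d$-dimensional Euclidean spaces, let $\mu_1(G)\ge\dots\ge\mu_d(G)$ be the logarithms of its singular values. For an automorphism, let $\lambda_1(G)\ge\dots\ge\lambda_d(G)$ be the logarithms of the moduli of its eigenvalues. The \emph{exponents} of a closed orbit of period $\tau$ through $x$ are the numbers $\lambda_i(\psi_\tau^X(x))/\tau$. The orbit is hyperbolic if none of them vanishes, and its \emph{index} is the number of negative ones. Singularities and closed orbits are called \emph{critical elements}.

\subsubsection{The gluing orbit property}

We write $(x,t)$ for the segment of the $X$-orbit of $x$ over the time interval $[0,t]$. An \emph{$\vep$-copy} of $(x,t)$ along an orbit $s\mapsto Y_s(y)$ is an interval $[a,a+t]$ such that
\[
\dist(Y_{a+s}(y),X_s(x))\le\vep\quad\text{for all } s\in[0,t].
\]
Copies are \emph{non-overlapping} if the intervals have disjoint interiors. The field $X$ has the \emph{gluing orbit property} if for each $\vep>0$ there is a positive integer $T(\vep)$ as follows: given finitely many segments, some orbit of $X$ carries $\vep$-copies of them, in the given order, with the gap between any two consecutive copies of length in $[0,T(\vep)]$. We call this \emph{gluing at scale $\vep$}.

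Gluing two points shows that such a flow is transitive. Hence it has a dense orbit and $M$ is connected.

\subsubsection{Three classical tools}

Apart from the local theory of hyperbolic critical elements, we quote only the following results.

\smallskip
\noindent\textbf{Kupka--Smale theorem} (see \cite{PM}). \emph{For the fields in a residual subset of $\XX$, all critical elements are hyperbolic and their stable and unstable manifolds are transverse.}

\smallskip
\noindent\textbf{Franks' lemma} (\cite{Fr}; for flows \cite[Theorem~A.1]{BGV}, see also \cite[Lemma~2.5]{GY}). \emph{Let $\cU$ be a neighborhood of a nonsingular field $X$. There are $\delta>0$ and an open neighborhood $\cV\subset\cU$ of $X$ with the following property. Let $y$ lie on a closed orbit $\gamma$ of $Y\in\cV$ with period $\tau\ge1$. Let $0=t_0<\dots<t_r=\tau$ be a partition into steps of length in $[1,2]$, put $y_j=Y_{t_j}(y)$, and let $L_j\colon\cN^Y_{y_j}\to\cN^Y_{y_{j+1}}$ be isomorphisms with $\|L_j-\psi^Y_{t_{j+1}-t_j}(y_j)\|\le\delta$. Then some $Z\in\cU$, equal to $Y$ on $\gamma$ and outside a prescribed neighborhood of $\gamma$, satisfies $\psi^Z_{t_{j+1}-t_j}(y_j)=L_j$ for all $j$.}

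\smallskip
\noindent\textbf{Pugh's closing lemma and general density theorem} (\cite{Pu,PR}).
\emph{\textup{(a)} If $X$ is nonsingular and $V$ is a neighborhood of a nonempty compact invariant set $K$, then there are fields arbitrarily close to $X$ with a closed orbit in $V$. \textup{(b)} For the fields in a residual subset of $\XX$, the critical elements are dense in the nonwandering set.}

\smallskip
Part (a) is the closing lemma at a recurrent point of $K$, in the form in which the closed orbit follows a piece of the recurrent orbit; see also \cite{Ar}. It is also a weak special case of \cite[Theorem~3.9]{We}. We need no control on which piece is closed.

\subsection{Statement of the main results}

The first two statements are Theorems~A and~B of \cite{BV}.

\begin{maintheorem}\label{t.robust}
If every field in a $C^1$-neighborhood of $X\in\XX$ has the gluing orbit property, then $X$ generates a robustly transitive Anosov flow.
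\end{maintheorem}

\begin{maintheorem}\label{t.generic}
In a residual subset of $\XX$, every field with the gluing orbit property generates a transitive Anosov flow.
\end{maintheorem}

Both follow from a statement in which gluing is assumed for one field only. Let $\cO\subset\XX$ be the open set of fields having a hyperbolic singularity or two hyperbolic closed orbits of different indices.

\begin{maintheorem}\label{t.single}
If $X$ has the gluing orbit property and $X\notin\overline{\cO}$, then $X$ is Anosov.
\end{maintheorem}

\section{Some comments on related work}\label{s.comments}

Lemma~\ref{l.KS} is the heteroclinic intersection argument of \cite{SSY,AST,BV}. Gluing one extra point into the connection lets it exclude singularities as well. Lemma~\ref{l.exponents} is a standard kind of application of Franks' lemma, going back to \cite{Fr,Ma}.

Repeating a block with bounded connecting pieces recalls the transitions of Bonatti, D\'iaz and Pujals \cite{BDP}. The closest precedent for Section~\ref{s.main} is the work of Kassel and Potrie \cite{KP}. They pass from eigenvalue gaps at periodic orbits to singular value gaps, for locally constant cocycles over subshifts of finite type, using results of Abels, Margulis and Soifer \cite{AMS} and Benoist \cite{Be}. Lemma~\ref{l.matrices} plays the role of those results, and is easy because we may perturb each factor. In our setting the cocycle is only continuous, and the gluing orbit property alone provides no closed orbits.

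The criterion in the Appendix is a variant of those of Yoccoz and of Bochi and Gourmelon (see \cite{BG}), and the bundles are constructed as in \cite{BG}. A telescoping product replaces their use of Oseledets' theorem; for related arguments see \cite{BM,QTZ}. The passage from the linear Poincar\'e flow to the tangent flow is due to Doering \cite{Do}. None of the results mentioned in this section is assumed below.

\section{The gluing orbit property and critical elements}\label{s.critical}

\subsection{Proof of Theorems~\ref{t.robust} and~\ref{t.generic}}

We assume Theorem~\ref{t.single} for the moment.

\begin{lemma}\label{l.KS}
A Kupka--Smale field with the gluing orbit property does not belong to $\cO$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta$ be critical elements of such a field $X$, possibly equal. Take $p\in\alpha$, $q\in\beta$ and $w\ne p$. Choose $\vep<\dist(w,p)$ so small that a backward orbit staying $\vep$-close to $\alpha$ lies in $W^u(\alpha)$, and a forward orbit staying $\vep$-close to $\beta$ lies in $W^s(\beta)$. Glue $(X_{-t}(p),t)$, $(w,0)$ and $(q,t)$ at scale $\vep$, and let $z_t$ be the point that shadows $w$. Along some sequence $t\to\infty$, both gaps converge and $z_t$ tends to a point $z\ne p$. Then $z$ is a regular point of $W^u(\alpha)\cap W^s(\beta)$. These manifolds are transverse and both are tangent to $X(z)$, so
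\[
\dim W^u(\alpha)+\dim W^s(\beta)\ge\dim M+1.
\]
This is impossible if $\alpha=\beta$ is a singularity. For closed orbits it reads $\ind\beta\ge\ind\alpha$, and equality follows by symmetry.
\end{proof}

Suppose that all fields in an open set $\cU\ni X$ have the gluing orbit property. They are all transitive. By Lemma~\ref{l.KS}, the open set $\cU\cap\cO$ contains no Kupka--Smale field, so it is empty. Thus $X\notin\overline\cO$, and Theorem~\ref{t.single} gives Theorem~\ref{t.robust}.

The Kupka--Smale fields outside the nowhere dense set $\partial\cO$ form a residual set. If one of them has the gluing orbit property, it lies outside $\overline\cO$ by Lemma~\ref{l.KS}. This gives Theorem~\ref{t.generic}. \qed

\subsection{Exponents of closed orbits}

\begin{lemma}\label{l.exponents}
Every $X\notin\overline\cO$ is nonsingular. If $d\ge1$, there are $\chi>0$ and a neighborhood $\cW$ of $X$ such that no closed orbit of a field in $\cW$ has an exponent in $(-\chi,\chi)$.
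\end{lemma}

\begin{proof}
A singularity becomes hyperbolic when a small radial field is added near it. Hence no field in the open set $\cU=\XX\setminus\overline\cO$ has a singularity.

Apply Franks' lemma to $X$ and $\cU$, and call $\cW$ the resulting neighborhood. Multiplying each step $\psi^Y_t$ along a closed orbit by $e^{at}$ adds $a$ to all its exponents. So there is $\chi>0$ such that, for $Y\in\cW$ and $|a|<\chi$, this shift is realized by a field in $\cU$ that differs from $Y$ only near the orbit.

Suppose that a closed orbit $\gamma$ of $Y\in\cW$ has an exponent $b$ with $|b|<\chi$. By Franks' lemma applied to $Y$ and $\cW$, a very small shift makes $\gamma$ hyperbolic while keeping $Y\in\cW$ and $|b|<\chi$. These conditions are open, so we may also assume that $Y$ is Kupka--Smale and satisfies the general density theorem.

Then $Y$ has a second hyperbolic closed orbit $\gamma'$. Otherwise its nonwandering set would be $\gamma$, and so $M=W^s(\gamma)=W^u(\gamma)$, although one of these immersed manifolds has positive codimension. Choose $a\in(|b|,\chi)$ such that $\pm a$ are not exponents of $\gamma$. The shifts by $a$ and $-a$, performed away from $\gamma'$, give two fields in $\cU$ for which $\gamma$ is hyperbolic with two different indices. One of these differs from $\ind\gamma'$, so one of the fields is in $\cO$, a contradiction.
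\end{proof}

\section{From gluing to uniform hyperbolicity}\label{s.main}

\subsection{Closed orbits that repeat a segment}

\begin{lemma}\label{l.repeat}
Let $d\ge1$ and let $X$ be nonsingular with the gluing orbit property. Fix $\vep>0$, $x\in M$ and an integer $n\ge1$. There are fields arbitrarily close to $X$ with a closed orbit which carries, within one turn, $k\ge1$ non-overlapping $3\vep$-copies of $(x,n)$, and whose period satisfies
$\tau\le k\,(n+T(\vep)+3)$.
\end{lemma}

\begin{proof}
We glue copies of $(x,n)$ and close up. To keep the period from being too short, we also insert rare visits to a point that lies on no short closed orbit.

Put $m=n+T(\vep)$ and $\ell=(m+3)^2$. The union $P$ of the closed orbits of period at most $\ell$ is compact, and $P\ne M$ because a dense orbit is not closed. Choose $w\notin P$ and $0<\rho<\min\{\vep,\dist(w,P)\}$, and set
\[
N=2T(\rho),\qquad D=N(m+1),\qquad H=(m+2)D.
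\]
Call a segment of length $H$ \emph{good} if it comes within $\rho$ of $w$ and carries $D$ non-overlapping $2\vep$-copies of $(x,n)$. This is a closed condition on its initial point.

Gluing at scale $\vep$ gives a segment $(z,Nm)$ with $N$ non-overlapping $\vep$-copies of $(x,n)$. Now glue at scale $\rho$ an arbitrarily long list
\[
(w,0),\ (z,Nm),\ (w,0),\ \dots,\ (z,Nm),\ (w,0).
\]
Consecutive copies of $(w,0)$ are at most $Nm+2T(\rho)=D$ apart. So every subsegment of length $H$ contains $m+2$ of them, together with the $m+1$ copies of $(z,Nm)$ in between, and is therefore good. The compact invariant set
\[
K=\{p\in M:\ (X_t(p),H)\text{ is good for all }t\in\R\}
\]
is nonempty, since it contains the accumulation points of the midpoints of these longer and longer segments. Every orbit in $K$ comes within $\rho$ of $w$, so $K\cap P=\emptyset$.

By the closing lemma, there is a field $Y$ as close to $X$ as we wish, with a closed orbit $\gamma$ in as small a neighborhood of $K$ as we wish. When both approximations are fine enough, continuous dependence has two consequences. First, the period $\tau$ of $\gamma$ exceeds $\ell$, since otherwise we would obtain a point of $K\cap P$ in the limit. Second, every time interval of length $H$ along $\gamma$ contains $D$ non-overlapping $3\vep$-copies of $(x,n)$.

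Running along $\gamma$ forever, we thus find non-overlapping copies whose initial times have density $D/H=1/(m+2)$ in $[0,\infty)$. Hence some interval $[j\tau,(j+1)\tau)$ contains $k+1\ge\tau/(m+2)$ initial times. The first $k$ of these copies lie entirely in that interval. Since $\tau>\ell$ we have $k\ge m+2$, and so $\tau\le(k+1)(m+2)\le k(m+3)$.
\end{proof}

\subsection{From singular values to eigenvalues}

\begin{lemma}\label{l.matrices}
Given $d\ge1$ and $\eta\in(0,1)$, there is $C>0$ such that for all $k\ge1$ and $G_1,\dots,G_k\in GL(d,\R)$ there are matrices $R_j$ with $\|R_j-I\|\le\eta$ and
\[
\Big|\lambda_i(R_kG_k\cdots R_1G_1)-\sum_{j=1}^k\mu_i(G_j)\Big|\le Ck
\qquad(1\le i\le d).
\]
\end{lemma}

\begin{proof}
On the polynomials of degree at most $d$ in the entries of a matrix, use the norm $\|f\|=\max_{\|R\|\le1}|f(R)|$. A product of nonzero polynomials cannot vanish on a ball. So the continuous function
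\[
(f_1,\dots,f_d)\mapsto\max_{\|R-I\|\le\eta}\ \min_i|f_i(R)|
\]
has a positive minimum $c$ on the $d$-tuples of polynomials of norm one. By homogeneity, for any $f_1,\dots,f_d$ there is a single $R$ with
\begin{equation}\label{e.poly}
\|R-I\|\le\eta\quad\text{and}\quad |f_i(R)|\ge c\|f_i\|\quad\text{for all } i.
\end{equation}

Let $F_i(R_1,\dots,R_k)=\tr\wedge^i(R_kG_k\cdots R_1G_1)$, which has degree at most $d$ in each $R_j$, and let $s_i=\prod_j\|\wedge^iG_j\|$. Write $G_j=U_j\Delta_jV_j$, with $U_j,V_j$ orthogonal and $\Delta_j$ diagonal with positive nonincreasing entries. For the orthogonal matrices $R_j=V_{j+1}^{-1}U_j^{-1}$, where $V_{k+1}=V_1$, the product is conjugate to $\Delta_k\cdots\Delta_1$. Hence $F_i\ge s_i$ for all $i$ at this point. Replace these orthogonal matrices one at a time by matrices given by \eqref{e.poly}. Each replacement costs at most a factor $c$, so at the end $|F_i|\ge c^ks_i$ for all $i$. The resulting product $\Pi$ satisfies
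\[
2^{-d}c^k s_i\le 2^{-d}|\tr\wedge^i\Pi|
\le e^{\lambda_1(\Pi)+\dots+\lambda_i(\Pi)}
\le\|\wedge^i\Pi\|\le 2^{dk}s_i .
\]
Since $\log s_i=\sum_j(\mu_1+\dots+\mu_i)(G_j)$, it remains to take logarithms and subtract the estimates for $i$ and $i-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.single}}

By Lemma~\ref{l.exponents}, $X$ is nonsingular. If $d=0$ there is nothing more to prove, so let $d\ge1$ and take $\chi$ and $\cW$ from that lemma. By the Proposition in the Appendix, it suffices to find $C_0$ such that
\begin{equation}\label{e.gap}
|\mu_i(\psi^X_n(x))|\ge\chi n-C_0
\qquad\text{for all } x\in M,\ n\in\mathbb N,\ 1\le i\le d.
\end{equation}

We first fix the constants. Let $\delta$ and $\cV$ be given by Franks' lemma for $\cW$, and let $C$ be given by Lemma~\ref{l.matrices} for $\eta=\min\{\frac12,\delta e^{-2\Lambda}\}$. Let $J_{p,q}\colon\cN^X_p\to\cN^Y_q$ be the orthogonal projection in the ambient Euclidean space. By continuity and compactness, after shrinking $\cV$ there is $\vep>0$ such that, whenever $Y\in\cV$ and $\dist(p,q)\le3\vep$,
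\begin{equation}\label{e.J}
\|J_{p,q}^{\pm1}\|\le2
\quad\text{and}\quad
\big\|J_{X_1(p),Y_1(q)}\,\psi^X_1(p)\,J_{p,q}^{-1}-\psi^Y_1(q)\big\|\le\delta .
\end{equation}

Now fix $x$ and $n$. Lemma~\ref{l.repeat}, applied to $(x,n+1)$, gives $Y\in\cV$ and a closed orbit $\gamma$ of period $\tau$ carrying $k$ copies of this segment. Cut $\gamma$ at the initial times of the copies. The $k$ pieces have lengths $n+g_1,\dots,n+g_k$, where
\[
g_j\ge1\quad\text{and}\quad g_1+\dots+g_k\le k\,(T(\vep)+4).
\]
Divide each piece into $n$ steps of length $1$, followed by one or more steps of length in $[1,2]$. On the first $n$ steps, replace $\psi_1^Y$ by the nearby map in \eqref{e.J}, with $p=x,X_1(x),\dots,X_{n-1}(x)$. The intermediate projections cancel, so the composition over the $j$-th piece becomes
\[
G_j=\psi^Y_{g_j}\circ J'_j\circ\psi^X_n(x)\circ J_j^{-1},
\]
where $J_j$ and $J_j'$ are projections as in \eqref{e.J}. Consequently
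\begin{equation}\label{e.G}
|\mu_i(G_j)-\mu_i(\psi^X_n(x))|\le\Lambda g_j+\log4 .
\end{equation}

Choose orthonormal bases of the normal spaces at the $k$ cut points, and let $R_1,\dots,R_k$ be given by Lemma~\ref{l.matrices}. Compose the last step of the $j$-th piece with $R_j$. That step has not been modified yet, and it changes by at most $\eta e^{2\Lambda}\le\delta$. Franks' lemma now gives $Z\in\cW$ for which $\gamma$ is a closed orbit of period $\tau$ with $\psi^Z_\tau=\Pi:=R_kG_k\cdots R_1G_1$. By Lemma~\ref{l.exponents}, Lemma~\ref{l.matrices} and \eqref{e.G},
\[
\chi kn\le\chi\tau\le|\lambda_i(\Pi)|
\le k\,\Big(|\mu_i(\psi^X_n(x))|+\Lambda(T(\vep)+4)+\log4+C\Big).
\]
Dividing by $k$ gives \eqref{e.gap}, with $C_0$ independent of $x$ and $n$. \qed

\section*{Appendix: On singular values and hyperbolicity}

\begin{criterion}
Let $M$ be connected and let $X$ be nonsingular. If \eqref{e.gap} holds for some $\chi>0$ and $C_0$, then $X$ is Anosov.
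\end{criterion}

\begin{proof}
Write $\psi=\psi^X$ and $\theta=e^{-2\chi}$. All implicit constants are independent of the point and of the time. After increasing $C_0$, \eqref{e.gap} holds for real times $t\ge0$. So for some $t_0$ no $\mu_i(\psi_t(x))$ vanishes on the connected set $M\times[t_0,\infty)$, and the number $u$ of positive ones is constant there.

\smallskip
\emph{Step 1: an expanded bundle $F^u$ of dimension $u$.} We may assume $u\ge1$. Let
\[
A_n(x)=\wedge^u\psi_n(X_{-n}(x)),
\]
a map into $\wedge^u\cN_x$. If $u=d$ it has rank one. Otherwise the ratio of its second singular value to its first is $e^{\mu_{u+1}-\mu_u}=O(\theta^n)$. In both cases
\begin{equation}\label{e.rank}
A_n(x)/\|A_n(x)\|=\omega_n(x)\otimes\alpha_n(x)+O(\theta^n),
\end{equation}
with $\omega_n(x)$ a decomposable unit $u$-vector and $\alpha_n(x)$ a unit covector.

The map $A_{n+1}(x)$ is $A_n(x)$ composed on the right with a bounded map having bounded inverse. Comparing images in \eqref{e.rank} gives $\omega_{n+1}(x)=\pm\omega_n(x)+O(\theta^n)$. After a choice of signs, $\omega_n(x)$ converges at rate $O(\theta^n)$ to a decomposable unit $u$-vector $\omega(x)$, which may therefore replace it in \eqref{e.rank}. Let $F^u_x\subset\cN_x$ be the corresponding $u$-plane.

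Next, $A_{n+1}(X_1(x))=\wedge^u\psi_1(x)\circ A_n(x)$. Inserting \eqref{e.rank} and letting $n\to\infty$ shows that $\psi_1F^u_x=F^u_{X_1(x)}$. Taking norms instead gives
\[
\frac{\|A_{n+1}(X_1(x))\|}{\|A_n(x)\|}
=\|\wedge^u\psi_1(x)\,\omega(x)\|+O(\theta^n)
=\big|\det\psi_1|_{F^u_x}\big|\,\big(1+O(\theta^n)\big).
\]
Multiply these relations for the pairs $(X_j(x),j)$, $0\le j<n$, in place of $(x,n)$. The left side telescopes and $\sum_j\theta^j<\infty$, so
\[
e^{(\mu_1+\dots+\mu_u)(\psi_n(x))}=\|\wedge^u\psi_n(x)\|\le C_1\big|\det\psi_n|_{F^u_x}\big|
\]
for a constant $C_1$. The first $u-1$ singular values of $\psi_n|_{F^u_x}$ are at most those of $\psi_n(x)$. Hence the last one is at least $C_1^{-1}e^{\mu_u(\psi_n(x))}\ge C_1^{-1}e^{\chi n-C_0}$ for $n\ge t_0$.

\smallskip
\emph{Step 2: the normal splitting.} The same construction for $-X$ gives $\psi_1$-invariant planes $F^s_x$ of dimension $d-u$ which $\psi$ contracts uniformly. Thus $F^s_x\cap F^u_x=0$ and $\cN=F^s\oplus F^u$. It follows that $F^s$ and $F^u$ consist exactly of the vectors with bounded forward and backward orbit, respectively, so they are invariant under every $\psi_t$. They are continuous because the uniform estimates pass to limits.

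\smallskip
\emph{Step 3: the tangent splitting.} For $v\in F^s$ write $DX_tv=\psi_tv+a_t(v)X$. Then $a_{t+s}(v)=a_t(v)+a_s(\psi_tv)$. Since $\psi_tv$ decays exponentially, $a_t$ converges uniformly on unit vectors to a continuous linear form $a$ on $F^s$, and $a(v)=a_t(v)+a(\psi_tv)$. Therefore
\[
DX_t\big(v-a(v)X\big)=\psi_tv-a(\psi_tv)X .
\]
So $E^s=\{v-a(v)X: v\in F^s\}$ is continuous, invariant and uniformly contracted. Reversing time produces $E^u$ from $F^u$, and $TM=E^s\oplus\R X\oplus E^u$.
\end{proof}

\end{document}
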